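\documentclass{ws-ijmpb}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Law}{\mathcal{L}}

\markboth{}{All the limit laws of a class of correlated sums}
\catchline{}{}{}{}{}

\title{GLOBAL FLUCTUATIONS BEYOND EXTREME VALUE DISTRIBUTIONS:
ALL THE LIMIT LAWS OF A CLASS OF CORRELATED SUMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The mapping between extreme values and sums leads to a class of correlated
random variables, defined by a probability density and a weight function.
Their sum is known to follow a generalized extreme value distribution when the
weight behaves as a power law and the density has a regular tail. Here both
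assumptions are removed. For an arbitrary density and an arbitrary positive
weight, every non-degenerate limit of the rescaled sum is shown to belong to a
two-parameter family. This family consists of the generalized Gumbel, Fr\'echet
and Weibull distributions and of two boundary lines, one made of the generalized
Pareto distributions and the other of the Gaussian and lognormal ones. All these
laws occur, and necessary and sufficient conditions are obtained for each of
them. The central step is to prove that convergence of the sum forces the
skewness of an auxiliary variable to converge. As applications, we determine
when a single term carries the fluctuations, classify the volume fluctuations of
a confined gas, and settle a suggestion of Clusel and Bertin on joint
distributions that depend only on the maximum.
\end{abstract}

\section{Introduction}

This article is concerned with the limit distributions of global observables,
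that is, of quantities obtained by adding up many microscopic contributions.
When the contributions are independent and identically distributed (i.i.d.),
probability theory answers two questions completely.\cite{GK} It lists the
distributions that can be reached after a linear rescaling, and it gives
necessary and sufficient conditions for reaching each of them. The same two
questions are settled for the maximum of i.i.d.~variables.\cite{Gnedenko,dHF}
For strongly correlated terms one usually has only sufficient conditions, and
one does not know whether the list of limits is complete.

An instructive example comes from the skewed distributions observed in turbulent
flows and magnetic models,\cite{BHP,Bramwell01} which resemble those of extreme
values. In a model of $1/f$-noise, the Gumbel distribution is even obtained
exactly for a sum.\cite{Antal01} Bertin and Clusel explained this by writing a
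maximum as the sum of the gaps between ordered variables.\cite{Bertin05,BC06,CB08}
They introduced a class of correlated variables built from a density $p$ and a
weight $\Omega$. When $\Omega(t)\sim t^{a-1}$ at small $t$ and $p$ has a regular
tail, they showed that the sum follows a generalized Gumbel, Fr\'echet or Weibull
distribution of real index $a$. With Holdsworth, they then allowed for
logarithmic corrections to $\Omega$, and found Gaussian and exponential limits
for a particular family of weights that are not power laws.\cite{BCH08}

Two special cases have been treated in full in the mathematical literature. For
an exact power law $\Omega(t)=t^{a-1}$, the sum is an extreme generalized order
statistic in the sense of Kamps,\cite{Kamps} whose limits were determined by
Nasri-Roudsari.\cite{Nasri} For an arbitrary weight and one particular form of
$p$, the sum belongs to an exponential family. Balkema, Kl\"uppelberg and Resnick
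proved that the limits of such families are Gaussian or gamma distributions, and
described their basins of attraction.\cite{BKR99,BKR03} Balkema also developed a
theory of monotone functions of variables that are already known to
converge.\cite{Balkema73} The corresponding questions have recently been studied
for a different class, the sums of record values.\cite{Records}

To our knowledge, the problem has remained open when $p$ and $\Omega$ are both
arbitrary. The difficulty is that the sum depends on a combination of the two
functions. An irregular weight could a priori be compensated by an irregular
density, producing limits that neither special case would reveal. We show that
such a compensation never occurs, and we answer both questions for the whole
class.

The paper is organized as follows. Section~\ref{sect-tools} introduces the class
and the standard results that we use. The two main theorems are stated in
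Sect.~\ref{sect-main} and proved in Sects.~\ref{sect-skew} and \ref{sect-rigid}.
Consequences and physical illustrations are given in Sect.~\ref{sect-appl}.

\section{A class of correlated variables and some probabilistic tools}
\label{sect-tools}

\subsection{Joint probability}

Let $p$ be a probability density on $(0,\infty)$, $F$ its cumulative
distribution, and $\tilde F=1-F$. Let $\Omega$ be a positive measurable function
on $(0,1)$. The positive variables $u_1,\ldots,u_N$ have the joint
density\cite{BC06,CB08}
\be \label{joint}
\Psi_N(u_1,\ldots,u_N)\propto
\Omega\left[\tilde F\left(\sum_{n=1}^N u_n\right)\right]
\prod_{n=1}^N p\left(\sum_{i=n}^N u_i\right).
\ee
Our only assumption is that (\ref{joint}) can be normalized for large $N$. The
global observable is $S_N=u_1+\cdots+u_N$.

The partial sums $z_n=u_n+\cdots+u_N$ are distributed as an ordered sample drawn
from $p$, reweighted by the factor $\Omega[\tilde F(z_1)]$. Hence $S_N=z_1$ has a
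density proportional to $\Omega[\tilde F(s)]\,p(s)F(s)^{N-1}$.

\subsection{Concept of type and basins of attraction}

If $X$ has the law $G$ and $A$ is an increasing affine map, we denote by $AG$ the
law of $AX$, and we say that $G$ and $AG$ are of the same type. The same symbol
is used for a law and for its cumulative distribution. A sequence $S_N$ has the
asymptotic distribution $G$ if $(S_N-c_N)/b_N$ converges in law to $G$ for some
$c_N$ and $b_N>0$. A positive function $M$ is regularly varying of index $a$, at
zero or at infinity, if $M(sy)/M(y)\to s^a$ for all $s>0$. It is slowly varying
if $a=0$. We set
\be
\Phi_\gamma(w)=\frac{e^{\gamma w}-1}{\gamma},\qquad \Phi_0(w)=w,
\ee
and we write $\D(H_\gamma)$ for the basin of attraction, for maxima of
i.i.d.~variables, of $H_\gamma(x)=\exp[-(1+\gamma x)^{-1/\gamma}]$. Two
distributions with asymptotically proportional tails belong to the same basin.

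Three classical results will be needed.

\begin{itemize}
\item \textit{Convergence of types} (Ref.~\refcite{Feller}, Sect.~VIII.2).
If $G_n\to G$ and $A_nG_n\to G'$, with $G$ and $G'$ non-degenerate and $A_n$
increasing affine maps, then $A_n$ converges to the unique increasing affine map
$A$ such that $G'=AG$.

\item \textit{Basins of attraction for maxima} (Ref.~\refcite{dHF},
Theorems~1.1.2, 1.1.3 and 1.1.6). For a distribution $F_*$, let
$V(t)=\inf\{x:1-F_*(x)\le 1/t\}$. Then $F_*\in\D(H_\gamma)$ if and only if, for
some positive function $b(t)$ and all real $w$,
\be \label{ERV}
\lim_{t\to\infty}\frac{V(te^w)-V(t)}{b(t)}=\Phi_\gamma(w).
\ee
Moreover, suppose that for some $c(t)$ and $b(t)>0$ the ratio
$[V(te^w)-c(t)]/b(t)$ has a finite non-constant limit for all $w$ outside a
countable set. Then $F_*\in\D(H_\gamma)$ for some $\gamma$.

\item \textit{Karamata's Tauberian theorem} (Ref.~\refcite{Feller},
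Sect.~XIII.5). Let $M$ be non-decreasing on $[0,\infty)$ with $M(0)=0$, and let
$Z(\lambda)=\int e^{-\lambda y}\dd M(y)$ be finite for large $\lambda$. For
$0\le a<\infty$, $M$ is regularly varying of index $a$ at zero if and only if $Z$
is regularly varying of index $-a$ at infinity. In this case
$Z(\lambda)\sim\Gamma(1+a)M(1/\lambda)$.
\end{itemize}

\subsection{The sum as an observable in a canonical ensemble}
\label{sect-canon}

The roles of $p$ and $\Omega$ can be separated by introducing
$Y_N=-\ln F(S_N)$. This variable has a density proportional to
$\omega(y)e^{-Ny}$ on $(0,\infty)$, with
\be
\omega(y)=\Omega(1-e^{-y}).
\ee
It can be seen as an energy, with density of states $\omega$ and inverse
temperature $N$. The sum is recovered as $S_N=h(Y_N)$, where
$h(y)=\inf\{x:F(x)\ge e^{-y}\}$ is strictly decreasing and depends only on $p$.

It is convenient to work in a slightly more general setting. Let $y_0$ be $0$ or
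$-\infty$, and let $\omega$ be positive on $(y_0,\infty)$. We assume that
\be
Z(\lambda)=\int_{y_0}^\infty \dd y\,\omega(y)e^{-\lambda y}
\ee
is finite on an open half-line containing $[\lambda_0,\infty)$. For real
$\lambda\ge\lambda_0$, let $Y_\lambda$ have the density
$\omega(y)e^{-\lambda y}/Z(\lambda)$, and let $S_\lambda=h(Y_\lambda)$. Here $h$
is strictly decreasing, and $\varphi(h(y))=-y$ for a non-decreasing function
$\varphi:\mathbb{R}\to[-\infty,\infty)$. The class (\ref{joint}) corresponds to
$y_0=0$ and $\varphi=\ln F$. The case $y_0=-\infty$ is used only in
Sect.~\ref{sect-max}.

We denote by $m(\lambda)$, $\sigma(\lambda)$ and
$\kappa(\lambda)=\la(Y_\lambda-m)^3\ra/\sigma^3$ the mean, the standard deviation
and the skewness of $Y_\lambda$. Since $\ln Z$ generates the cumulants,
\be \label{cumul}
m=-(\ln Z)',\qquad m'=-\sigma^2,\qquad (1/\sigma)'=\kappa/2 .
\ee
When $\lambda\to\infty$, $Y_\lambda$ decreases stochastically to $y_0$, and
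$m(\lambda)\to y_0$. If $y_0=0$, we also define $M(y)=\int_0^y\dd y'\,\omega(y')$.

Finally, let $d(\lambda,\lambda')$ be the total variation distance between the
laws of $S_\lambda$ and $S_{\lambda'}$, and let $P_\lambda$ be the cumulative
distribution of $S_\lambda$. For $\lambda<\lambda'$, the density of
$P_{\lambda'}$ with respect to $P_\lambda$ is proportional to
$e^{(\lambda'-\lambda)\varphi}$, which is non-decreasing. Therefore
$P_\lambda(x)-P_{\lambda'}(x)$ is a concave function of $P_\lambda(x)$, which
vanishes at $0$ and $1$ and has maximum $d(\lambda,\lambda')$. This gives
\be \label{concave}
d(\lambda,\lambda')\ \ge\ P_\lambda(x)-P_{\lambda'}(x)\ \ge\
d(\lambda,\lambda')\min[P_\lambda(x),1-P_\lambda(x)].
\ee
The function $d$ is continuous. It increases strictly when the interval
$[\lambda,\lambda']$ is enlarged, and it tends to $1$ when $\lambda'\to\infty$ at
fixed $\lambda$. If
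\be \label{condC}
\lim_{N\to\infty}d(N,N+1)=0,
\ee
any asymptotic distribution along the integers is also one along the real values
of $\lambda$. Condition (\ref{condC}) always holds for the class (\ref{joint}),
because $0<Y_N\to0$ in probability, so that $e^{-Y_N}/\la e^{-Y_N}\ra\to1$ in mean.

\section{Asymptotic distributions of the sum for an arbitrary weight}
\label{sect-main}

\subsection{Universality classes}

For $0<a<\infty$, let $\Gamma_a$ be a gamma variable, of density
$x^{a-1}e^{-x}/\Gamma(a)$, and let $W_a=-\ln\Gamma_a$. Let $W_0$ be an exponential
variable of unit mean, and $W_\infty$ a standard Gaussian variable. For
$a\in[0,\infty]$ and real $\gamma$, we define
\be
\Law_{a,\gamma}=\mbox{law of }\Phi_\gamma(W_a).
\ee

\begin{theorem} \label{th-types}
Let $p$ and $\Omega$ be arbitrary. If the sum $S_N$ of the variables
(\ref{joint}) has a non-degenerate asymptotic distribution, this distribution is
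of the type of $\Law_{a,\gamma}$ for exactly one pair
$(a,\gamma)\in[0,\infty]\times\mathbb{R}$. Every pair occurs for some $p$ and
$\Omega$.
\end{theorem}

Up to a shift and a dilatation, these laws are the following.
\begin{itemize}
\item For $0<a<\infty$, one finds the distributions of Refs.~\refcite{BC06} and
\refcite{CB08}: the generalized Gumbel law $g_a$ for $\gamma=0$, the generalized
Fr\'echet law $f_{a,1/\gamma}$ for $\gamma>0$, and the generalized Weibull law
$w_{a,-1/\gamma}$ for $\gamma<0$.
\item For $a=0$, one finds the generalized Pareto laws
$1-(1+\gamma x)^{-1/\gamma}$, $x>0$, which include the exponential law.
\item For $a=\infty$, one finds the Gaussian law for $\gamma=0$, the lognormal laws
for $\gamma>0$, and their mirror images for $\gamma<0$.
\end{itemize}
The laws themselves are classical. Those with $a>0$ form the generalized gamma
family,\cite{Prentice} those with $a=0$ describe exceedances over a high
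threshold,\cite{BdH,Pickands} and those with $a=\infty$ describe record
values.\cite{Resnick} The content of the theorem is that this list is complete
for the class (\ref{joint}).

\subsection{Basins of attraction}

For each value of $a$, we introduce two increasing functions $K(y)$ and
$\tau(\lambda)$, which do not depend on $p$:
\be \label{clock}
\begin{array}{lll}
a=0: & K(y)=M(y), & \tau(\lambda)=-\ln M(1/\lambda),\\[2pt]
0<a<\infty:\quad & K(y)=y, & \tau(\lambda)=\ln\lambda,\\[2pt]
a=\infty: & K(m(\lambda))=e^{-\tau(\lambda)},\quad &
\tau(\lambda)=\int_{\lambda_0}^\lambda\dd\lambda'\,\sigma(\lambda').
\end{array}
\ee
Only the behavior of $K$ near $y_0$ matters. In the last case we extend it in any
way to a continuous, strictly increasing function on $(y_0,\infty)$.

\begin{theorem} \label{th-basins}
The sum $S_N$ has the asymptotic distribution $\Law_{a,\gamma}$ if and only if the
following two conditions hold.
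\begin{itemize}
\item[(I)] The skewness $\kappa(\lambda)$ tends to $2/\sqrt a$ when
$\lambda\to\infty$, with the conventions $2/\sqrt0=\infty$ and $2/\sqrt\infty=0$.
For $a<\infty$, this is equivalent to the regular variation of
$\int_0^t\dd t'\,\Omega(t')$ at zero with index $a$.
\item[(II)] A distribution $F_*$ whose upper tail is $K(-\ln F(x))$ belongs to
$\D(H_\gamma)$. For $0<a<\infty$, this means that $F\in\D(H_\gamma)$. For $a=0$,
the tail may be replaced by $\int_0^{\tilde F(x)}\dd t\,\Omega(t)$.
\end{itemize}
One may then take $c_N=V(e^{\tau(N)})$ and $b_N=b(e^{\tau(N)})$, where $V$ and $b$
are associated with $F_*$ as in Eq.~(\ref{ERV}).
\end{theorem}

Intuitively, the index $a$ measures how strongly the weight suppresses the upper
tail of $p$, and it is fixed by $\Omega$ alone. Once $a$ is known, the weight
provides a scale $K$ on which the tail of $p$ has to be read, and the usual
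criteria of extreme value theory then select $\gamma$.

For $0<a<\infty$, the two conditions decouple, and $F$ has to belong to a
classical basin. Note that a decay of $p$ faster than any power law is not
sufficient for the generalized Gumbel law. For instance,
$\tilde F(x)=e^{-x-\sin x}$ belongs to no basin.\cite{dHF} For $a=0$ and
$a=\infty$, in contrast, the sum may converge although $F$ belongs to no basin.

\subsection{Simple examples}
\label{sect-examples}

The weight $\Omega(t)=t^{a-1}$ satisfies (I) for $0<a<\infty$. A weight such that
$\omega(y)=1/(y\ln^2y)$ near zero satisfies (I) with $a=0$, and gives
$K(y)=1/|\ln y|$. For $a=\infty$, consider $\omega(y)=y^{-3/2}e^{-1/y}$. Then
$Z(\lambda)=\sqrt\pi\,e^{-2\sqrt\lambda}$, and Eq.~(\ref{cumul}) yields
\be
m=\lambda^{-1/2},\qquad \sigma^2=\tfrac12\lambda^{-3/2},\qquad
\kappa=\tfrac{3}{\sqrt2}\lambda^{-1/4},\qquad K(y)\propto e^{-\sqrt{8/y}}.
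\ee
With this weight, $F(x)=e^{-1/x}$ leads to the Gaussian law. The choice
$F(x)=\exp(-8\gamma^2/\ln^2x)$, $x>1$, with $\gamma>0$, gives a tail
$K(-\ln F(x))\propto x^{-1/\gamma}$, and thus a lognormal law.

\section{From the skewness to the asymptotic distribution}
\label{sect-skew}

In this section and the next, we work in the general setting of
Sect.~\ref{sect-canon}, with $\lambda$ real. We first describe what happens when
the skewness is known to converge.

\subsection{The three regimes of the auxiliary variable}

For $a>0$, the convergence of $Y_\lambda$ stated below is essentially contained in
Refs.~\refcite{BKR99} and \refcite{BKR03}. We give the short proof, since we also
need the case $a=0$ and the formulation in terms of $K$.

\begin{lemma} \label{lem-regimes}
(i) For $0\le a<\infty$, the following statements are equivalent:
$\kappa\to2/\sqrt a$; $y_0=0$ and $M$ is regularly varying of index $a$ at zero;
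$y_0=0$ and $\lambda Y_\lambda\to\Gamma_a$ in law, where $\Gamma_0=0$.

(ii) If $\kappa\to0$, then $\lambda\sigma\to\infty$ and
$(m-Y_\lambda)/\sigma\to W_\infty$ in law.

(iii) If $\kappa\to2/\sqrt a$ with $a\in[0,\infty]$, then $\tau(\lambda)\to\infty$
and
\be \label{Wlambda}
W^\lambda\equiv-\ln K(Y_\lambda)-\tau(\lambda)\ \to\ W_a\quad\mbox{in law}.
\ee
\end{lemma}

\begin{proof}
(i) If $y_0=0$, one has
$\la e^{-s\lambda Y_\lambda}\ra=Z((1+s)\lambda)/Z(\lambda)$. By Karamata's theorem,
the second and third statements are thus both equivalent to the regular variation
of $Z$ with index $-a$.

If $\kappa\to2/\sqrt a$, Eq.~(\ref{cumul}) gives $\lambda^2\sigma^2\to a$. Since
$a<\infty$, $\sigma^2$ is integrable, so that $y_0=\lim m$ is finite and
$\lambda m=\lambda\int_\lambda^\infty\sigma^2\to a$. Hence $Z$ is regularly
varying of index $-a$.

Conversely, if $Z$ has this property, $\la e^{-s\lambda Y_\lambda}\ra$ converges
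for all $s>-1$, and so do all the moments of $\lambda Y_\lambda$. For $a>0$ this
gives $\kappa\to2/\sqrt a$. For $a=0$, let $R^2=\la Y_\lambda^2\ra$, so that
$\lambda R\to0$. For $0<\ve<1$, the slow variation of $M$ implies
\be
\prob(\ve R<Y_\lambda\le R/\ve)\le
\frac{M(R/\ve)-M(\ve R)}{e^{-\lambda R}M(R)}\to0,
\ee
while $\prob(Y_\lambda>R/\ve)\le\ve^2$. Thus $Y_\lambda/R\to0$ in probability,
although its second moment equals $1$. Its first moment therefore tends to $0$
and its third moment to infinity, whence $\kappa\to\infty$.

(ii) Since $(1/\sigma)'\to0$, one has $\lambda\sigma\to\infty$. Setting
$\lambda_s=\lambda+s/\sigma(\lambda)$, one also has
$\sigma(\lambda_s)/\sigma(\lambda)\to1$, locally uniformly in $s$. The square of
this ratio is the second derivative of $\ln\la e^{s(m-Y_\lambda)/\sigma}\ra$,
which therefore tends to $s^2/2$.

(iii) For $0<a<\infty$, this is a restatement of (i). For $a=\infty$,
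$\tau\to\infty$ because $\lambda\sigma\to\infty$, and the proof of (ii) gives
\be
m(\lambda_s)=m(\lambda)-\sigma(\lambda)[s+o(1)],\qquad
\tau(\lambda_s)=\tau(\lambda)+s+o(1).
\ee
As $K$ is monotone, $-\ln K(m-\sigma s)-\tau\to s$ locally uniformly, and
(\ref{Wlambda}) follows from (ii). For $a=0$ and $0<u<1$, define $y_u$ by
$M(y_u)=uM(1/\lambda)$. Slow variation gives $\lambda y_u\to0$, so that
$\prob(Y_\lambda\le y_u)\sim uM(1/\lambda)/Z(\lambda)\to u$. Hence
$M(Y_\lambda)/M(1/\lambda)$ becomes uniform on $(0,1)$, which is (\ref{Wlambda}).
\end{proof}

\subsection{Going back to the sum}

For the class (\ref{joint}), the function $V$ associated with $F_*$ is
$V(t)=h(K^{-1}(1/t))$. With this definition,
\be \label{SV}
S_\lambda=V\left(e^{\tau(\lambda)+W^\lambda}\right).
\ee

\begin{lemma} \label{lem-transfer}
Assume that $\kappa\to2/\sqrt a$. If $V$ satisfies (\ref{ERV}), then
$[S_\lambda-V(e^\tau)]/b(e^\tau)$ converges in law to $\Law_{a,\gamma}$.
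Conversely, if $S_\lambda$ has a continuous asymptotic distribution $G$, then $V$
satisfies (\ref{ERV}) for some $\gamma$.
\end{lemma}

\begin{proof}
The convergence in (\ref{ERV}) is locally uniform by monotonicity, so the first
statement follows from (\ref{Wlambda}) and (\ref{SV}).

For the converse, let $v_\lambda(w)=[V(e^{\tau(\lambda)+w})-c_\lambda]/b_\lambda$.
The $u$-quantile $q_\lambda(u)$ of $W^\lambda$ tends to the $u$-quantile $q(u)$ of
$W_a$, which is continuous and strictly increasing in $u$. Moreover
$v_\lambda(q_\lambda(u))$ is a $u$-quantile of the rescaled sum, and tends to the
quantile function $G^{-1}(u)$ at its continuity points. For $u'<u<u''$ and large
$\lambda$,
\be
v_\lambda(q_\lambda(u'))\le v_\lambda(q(u))\le v_\lambda(q_\lambda(u'')).
\ee
Thus $v_\lambda(q(u))\to G^{-1}(u)$ at the same points. Apart from a countable set,
$v_\lambda(w)$ therefore converges for all real $w$ if $a>0$, and for all $w>0$ if
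$a=0$. The limit is strictly increasing because $G$ is continuous.

If $a=0$, fix an integer $s>0$ and define $\lambda'$ by
$\tau(\lambda')=\tau(\lambda)-s$. Then $v_\lambda(w)$ is the image of
$v_{\lambda'}(w+s)$ by an affine map that does not depend on $w$. Both quantities
converge at two positive values of $w$, with distinct limits, so this map
converges. The convergence of $v_\lambda(w)$ thus extends to $w>-s$, apart from a
countable set, and $s$ is arbitrary.

Finally, $t=e^{\tau(\lambda)}$ takes all large values. The criterion recalled
after Eq.~(\ref{ERV}) then applies.
\end{proof}

\section{Why the skewness has to converge}
\label{sect-rigid}

We now come to the main point, in which no regularity of $\omega$ or $h$ is
assumed.

\begin{proposition} \label{prop-rigid}
If $S_\lambda$ has a non-degenerate asymptotic distribution $G$ when the real
parameter $\lambda$ tends to infinity, then $G$ is continuous and
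$\kappa(\lambda)$ has a limit in $[0,\infty]$.
\end{proposition}

The idea is the following. Increasing $\lambda$ multiplies the distribution by a
non-decreasing factor, and in the limit this operation has to map $G$ onto a law
of the same type. The factor may deform $G$ smoothly, it may cut off the lower
part of $G$, or it may add mass beyond the upper end of $G$. The last mechanism
turns out to accelerate once it has started, so that it would exhaust itself at a
finite value of $\lambda$. The first two lead to $a>0$ and $a=0$ respectively.

\subsection{Continuity of the limit}

Let $T_\lambda x=c_\lambda+b_\lambda x$, and let $G_\lambda\to G$ be the law of
$T_\lambda^{-1}S_\lambda$. With $A_{\lambda,\lambda'}=T_\lambda^{-1}T_{\lambda'}$,
the law of $T_\lambda^{-1}S_{\lambda'}$ is $A_{\lambda,\lambda'}G_{\lambda'}$. Let
$\eta<1$ be the mass of the largest atom of $G$, with $\eta=0$ if there is none.

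\begin{lemma} \label{lem-compact}
(i) If $\lambda'_n\ge\lambda_n\to\infty$ and
$\limsup d(\lambda_n,\lambda'_n)<1-\eta$, then a subsequence of
$A_{\lambda_n,\lambda'_n}$ converges to an increasing affine map.

(ii) One has $\eta=0$.
\end{lemma}

\begin{proof}
(i) Couple $X_n$ and $X'_n$, of laws $G_{\lambda_n}$ and $G_{\lambda'_n}$, so that
$X_n=A_{\lambda_n,\lambda'_n}X'_n$ with probability $1-d(\lambda_n,\lambda'_n)$.
The pairs $(X'_n,X_n)$ are tight, so the graphs of these maps meet a fixed compact
set. Along a subsequence, the pairs converge in law and the graphs converge to a
straight line, which carries a mass larger than $\eta$. Both marginals of the limit
are $G$, so this line is neither horizontal nor vertical.

(ii) For $0<\ve<1-\eta$, choose $\lambda'_n$ with $d(\lambda_n,\lambda'_n)=\ve$,
and let $A_\ve$ be a limit given by (i). The total variation distance between $G$
and $A_\ve G$ is at most $\ve$. By convergence of types, $A_\ve$ tends to the
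identity when $\ve\to0$. From (\ref{concave}),
\be
G(x)-(A_\ve G)(x)\ge\ve\min[G(x),1-G(x)]
\ee
outside a countable set, and hence also for the left and right limits at every
point. At a fixed point $x$ of $A_\ve$, both $G(x)$ and $G(x^-)$ must then be $0$
or $1$, so that $x$ is not an atom. Now if $x$ were an atom of mass $\eta>0$, the
points $A_\ve^{-1}x$ would be atoms of mass at least $\eta-\ve$, distinct from $x$
and tending to $x$. This is impossible.
\end{proof}

In particular, $G_\lambda\to G$ uniformly. We denote by $l$ and $r$ the lower and
upper end points of the support of $G$, which may be infinite.

\subsection{Elementary steps}

Define $\lambda^+>\lambda$ by $d(\lambda,\lambda^+)=1/3$, and let
$\theta(\lambda)=\lambda^+-\lambda$. The function $\theta$ is continuous and
positive. Hence \emph{the iterates $\lambda,\lambda^+,\lambda^{++},\ldots$ always
tend to infinity}. Setting $A_\lambda=A_{\lambda,\lambda^+}$, we have the identity
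between measures
\be
A_\lambda G_{\lambda^+}=f_\lambda G_\lambda,\qquad
f_\lambda(x)=\frac{Z(\lambda)}{Z(\lambda^+)}\,
e^{\theta(\lambda)\varphi(T_\lambda x)},
\ee
where $f_\lambda$ is non-decreasing. By Lemma~\ref{lem-compact} and Helly's
selection theorem, every sequence $\lambda_n\to\infty$ has a subsequence along
which $A_{\lambda_n}\to A$ and $f_{\lambda_n}\to f$ pointwise, with
$0\le f\le\infty$. We call $(A,f)$ a \emph{limit step}. It has three properties.

\begin{itemize}
\item[(a)] One has $AG\le G$ and $\sup(G-AG)=1/3$, by uniform convergence.
Consequently $l\le Al<r\le Ar$.

\item[(b)] The function $f$ is positive on $(Al,\infty)$ and finite on
$(-\infty,r)$, and $AG=fG$ as measures on $(-\infty,r)$. Indeed, monotonicity gives
\be
(A_\lambda G_{\lambda^+})(x)\le f_\lambda(x)\le\frac{1}{1-G_\lambda(x)}.
\ee
For $x<r$, the functions $f_{\lambda_n}$ are thus monotone and uniformly bounded
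on $(-\infty,x]$. Integrating by parts, one may replace $G_{\lambda_n}$ by $G$ in
$\int_{-\infty}^xf_{\lambda_n}\dd G_{\lambda_n}$, and dominated convergence then
applies.

\item[(c)] If $Ar>r$, then $f(x)=\infty$ for some $x\in(r,Ar)$. It suffices to
choose $x$ so that $AG$ gives a positive mass to $(r,x]$, since $G$ gives it none.
\end{itemize}

We say that the step is \emph{flat} if $f$ is constant on $(Al,r)$, and
\emph{sloped} otherwise.

\subsection{Sloped steps: Gaussian and gamma distributions}

\begin{lemma} \label{lem-sloped}
For a sloped step, $f$ is continuous and strictly increasing on $J=(Al,r)$. If $X$
has the law $G$ conditioned on $J$, then $-\ln f(X)$ is a non-constant affine
function of a Gaussian or gamma variable. Its skewness $\kappa_G$ depends only on
$G$.
\end{lemma}

\begin{proof}
For $0<t<1$, the law of $T_{\lambda_n}^{-1}S_{\lambda_n+t\theta(\lambda_n)}$ is
proportional to $f_{\lambda_n}^tG_{\lambda_n}$. H\"older's inequality gives
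\be
\int_x^\infty f_{\lambda_n}^t\,\dd G_{\lambda_n}\le[1-G_{\lambda_n}(x)]^{1-t}.
\ee
Together with the argument used in (b), this shows that these laws converge to
the law $Q_t\propto f^tG$ on $J$. By convergence of types, $Q_t$ is of the type of
$G$. So is its limit $Q_0$ for $t\to0$, which is $G$ conditioned on $J$. Hence
$Q_t=B_tQ_0$ for $0\le t<1$, where the increasing affine map $B_t$ is continuous
in $t$.

All the laws $Q_t$ have the same end points as $J$, so $B_t$ maps $J$ onto itself.
Since $f$ is monotone and not constant, $Q_t(x)$ decreases strictly with $t$ for
each $x\in J$, as in Eq.~(\ref{concave}). For $t>0$, $B_t$ thus has no fixed point
in $J$. It follows that either $J$ is the real line and $B_t$ is a translation, or
$J$ is a half-line and $B_t$ is a dilatation about its end point. Accordingly, we
introduce the coordinate
\be
w=x,\qquad w=\ln(x-Al),\qquad\mbox{or}\qquad w=-\ln(r-x),
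\ee
which maps $J$ increasingly onto the real line. In this coordinate $B_t$ is a
translation by $s(t)$, with $s$ continuous, strictly increasing, and $s(0)=0$. Let
$t(s)$ be the inverse function, $\nu$ the law of $w$ under $Q_0$, $\nu_s$ its
translate by $s$, and $\psi(w)=\ln f(x)$. For small $s\ge0$,
\be \label{locexp}
\nu_s\propto e^{t(s)\psi}\,\nu .
\ee

We have obtained a location family that is also an exponential family. Such
families were determined by Dynkin and Ferguson;\cite{Dynkin,Ferguson} here is a
direct argument. We use the following fact: if the small translates of a non-zero
locally finite measure are proportional to it, this measure has a density
$Ce^{-kw}$. Indeed, the proportionality factor is continuous and multiplicative,
hence equal to $e^{ks}$, and multiplying the measure by $e^{kw}$ makes it
translation invariant.

By (\ref{locexp}), $\nu$ is equivalent to all its translates, and therefore to the
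Lebesgue measure. Composing two small translations gives, almost everywhere,
\be \label{cocycle}
t(s')\,\psi(w-s)=[t(s+s')-t(s)]\,\psi(w)+\mbox{constant}.
\ee
The fact above applies to the measure $\dd\psi$, so that $\psi'(w)=Ce^{-kw}$ with
$C>0$. This proves the first statement. Equation (\ref{cocycle}) now reads
$t(s+s')=t(s)+e^{ks}t(s')$, whose continuous solutions are
$t(s)=t_1\int_0^se^{kv}\dd v$. Here $t_1>0$. Define
\be
\ell(w)=-\frac{t_1C}{k^2}\,e^{-kw}\quad(k\ne0),\qquad
\ell(w)=-\frac{t_1C}{2}\,w^2\quad(k=0).
\ee
Then $\ell(w-s)-\ell(w)-t(s)\psi(w)$ does not depend on $w$, and the same fact
applies to $e^{-\ell}\nu$. Hence $\nu$ has a density proportional to
$e^{\ell(w)-k'w}$ for some $k'$.

If $k=0$, both $w$ and $\psi(w)$ are Gaussian, and $\kappa_G=0$. If $k\ne0$,
normalization requires $k'/k>0$, and $-\ell(w)$ is a gamma variable of index
$k'/k$. Up to an additive constant, $-\psi=-k\ell/t_1$, so that
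$\kappa_G=2\,\mathrm{sgn}(k)\sqrt{k/k'}$. Finally, two sloped steps lead to laws
$Q_0$ of the same type. Their laws $\nu$ then differ by an increasing affine map,
which multiplies $k$ and $k'$ by the same positive number and leaves $\kappa_G$
unchanged.
\end{proof}

\subsection{Two consecutive steps}

Let $(A,f)$ be a limit step along $\lambda_n$. Extracting again, we may assume
that there is a limit step $(A',f')$ along $\lambda_n^+$, and that
\be
\rho_n=\theta(\lambda_n^+)/\theta(\lambda_n)\to\rho\in[0,\infty].
\ee
Let $G^{(1)}=AG$ and $G^{(2)}=AA'G$, with end points $l_1,r_1$ and $l_2,r_2$.
Written in the variable of the first step, the second multiplying factor is
\be \label{power}
g_n=f_{\lambda_n^+}\circ A_{\lambda_n}^{-1}=C_n\,f_{\lambda_n}^{\,\rho_n},
\ee
where $C_n$ is a constant. We may assume that $g_n\to g$ pointwise, and $g$ then
equals $f'\circ A^{-1}$ at the continuity points of the latter. By (b), $g$ is
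positive on $(l_2,\infty)$ and finite on $(-\infty,r_1)$, where $G^{(2)}=gG^{(1)}$.
Since $\sup(G-G^{(2)})\le2/3$, we have $l_2<r$. Both $f$ and $g$ are finite and
positive on $(l_2,r)$.

\begin{lemma} \label{lem-two}
(i) If $\rho<\infty$, then $g\propto f^\rho$ on $(l_1,r)$, and $l_2=l_1$.

(ii) If $r_1>r$, then $\rho=0$.

(iii) If the first step is sloped, then $\rho<\infty$.
\end{lemma}

\begin{proof}
Fix $x\in(l_2,r)$. From (\ref{power}),
\be
\frac{g_n(x')}{g_n(x)}=
\left(\frac{f_{\lambda_n}(x')}{f_{\lambda_n}(x)}\right)^{\rho_n}.
\ee
For (i), take $x'\in(l_1,r)$, where $f$ is finite and positive. Then $g$ is positive
on this whole interval, which gives $l_2=l_1$. For (ii), take the point $x'$ given
by (c), where $f$ is infinite and $g$ is finite. For (iii), take $x'\in(x,r)$, where
$f(x')>f(x)$ by Lemma~\ref{lem-sloped} and $g$ is finite.
\end{proof}

\begin{lemma} \label{lem-right}
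Every limit step satisfies $Ar=r$.
\end{lemma}

\begin{proof}
Suppose that $Ar>r$ for some limit step, so that $r$ is finite. By
Lemma~\ref{lem-two}, $\rho=0$, $l_2=l_1$, and $g$ is constant on $(l_1,r)$. The
second step cannot be sloped, by Lemma~\ref{lem-sloped}, so $g$ is constant on
$(l_1,r_1)$. As $\sup(G^{(1)}-G^{(2)})=1/3$, this constant is $2/3$. Thus
$G^{(2)}(r_1)=2/3$, that is,
\be \label{twothirds}
G(A'^{-1}r)=2/3.
\ee

Consider the set $E=\{\lambda:G(A_\lambda^{-1}r)\le5/6\}$. It is unbounded, by
(\ref{twothirds}). Every limit step along a sequence in $E$ satisfies $Ar>r$, so
that the above argument applies to it. Consequently, for all sufficiently large
$\lambda\in E$,
\be
\lambda^+\in E\qquad\mbox{and}\qquad\theta(\lambda^+)\le\theta(\lambda)/2.
\ee
Indeed, from a sequence of exceptions one could extract a subsequence
contradicting (\ref{twothirds}) or $\rho=0$. The iterates of such a $\lambda$ would
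then remain bounded, which is impossible.
\end{proof}

We now have $AG=fG$ on the whole line, and $r_2=r_1=r$. Moreover, $g$ cannot be
constant on $(l_1,r)$, since $G^{(2)}\ne G^{(1)}$. With (a) and
Lemma~\ref{lem-two}, this leaves two possibilities:
\begin{itemize}
\item for a sloped step, $0<\rho<\infty$, and the next step is sloped with $A'l=l$;
\item for a flat step, $G(Al)=1/3$, $f=3/2$ on $(Al,r)$, and $\rho=\infty$.
\end{itemize}

\subsection{The two remaining scenarios}

\subsubsection{At least one limit step is sloped}

Let $E'=\{\lambda:G(A_\lambda l)\le1/6\}$, with $G(-\infty)=0$. Every limit step
along $E'$ is sloped, and the step following a sloped one has $G(A'l)=0$. As in
Lemma~\ref{lem-right}, $E'$ is unbounded, and $\lambda^+\in E'$ for all large
$\lambda\in E'$. We can therefore choose a chain $\lambda_{k+1}=\lambda_k^+$
contained in $E'$. Along this chain every limit step is sloped and satisfies
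$Al=l$, because it follows a sloped step. Writing $\theta_k=\theta(\lambda_k)$,
there is also a number $\delta>0$ such that
$\delta\le\theta_{k+1}/\theta_k\le1/\delta$ for all $k$.

Take any sequence of values of $\lambda$ tending to infinity, and write them as
$\lambda_k+t_k\theta_k$ with $0\le t_k\le1$. Along a subsequence, $t_k\to t_*$ and
there is a limit step $(A,f)$ at $\lambda_k$. The variables
\be
\zeta_k=\ln f_{\lambda_k}(T_{\lambda_k}^{-1}S_{\lambda_k})
=-\theta_kY_{\lambda_k}+\mbox{constant}
\ee
then converge in law to $\zeta=\ln f(X)$, where $X$ has the law $G$.

For $-\delta\le t\le1+\delta$, the parameter $\lambda_k+t\theta_k$ lies between
$\lambda_{k-1}$ and $\lambda_{k+2}$, so its distance $d$ to $\lambda_k$ is at most
$2/3$. The corresponding density $e^{t\zeta_k}/\la e^{t\zeta_k}\ra$ thus cannot
tend to zero in probability along any subsequence. Hence $\la e^{t\zeta_k}\ra$ is
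bounded. It follows that $\la e^{t\zeta_k}\ra\to\la e^{t\zeta}\ra$ together with
all its derivatives, locally uniformly on $(-\delta,1+\delta)$.

Therefore $\kappa(\lambda_k+t_k\theta_k)$ tends to the skewness of $-\zeta$ under
the weight $e^{t_*\zeta}$. An exponential weight does not change the skewness of a
Gaussian or gamma variable, so this limit is $\kappa_G$ by Lemma~\ref{lem-sloped}.
The sequence being arbitrary, $\kappa(\lambda)\to\kappa_G$. Finally $\kappa_G\ge0$,
since $1/\sigma$ is positive and $(1/\sigma)'=\kappa/2$.

\subsubsection{All limit steps are flat}

In this case $\theta(\lambda^+)/\theta(\lambda)\to\infty$, and
$f_\lambda(T_\lambda^{-1}S_{\lambda^+})\to3/2$ in probability. Denoting by
$\bar y(\lambda)$ the median of $Y_\lambda$, the second property implies
\be \label{concentr}
\theta(\lambda)\,[Y_{\lambda^+}-\bar y(\lambda^+)]\to0\quad\mbox{in probability}.
\ee
Since $d(\lambda^+,\lambda^{++})<1/2$, it follows that
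$\bar y(\lambda^+)-\bar y(\lambda^{++})=o(1/\theta(\lambda))$.

Choose $\Lambda$ such that $\theta(\lambda^+)\ge2\theta(\lambda)$ for
$\lambda\ge\Lambda$. Summing the last estimate over the iterates of $\lambda$ gives
$\bar y(\lambda^+)-y_0=o(1/\theta(\lambda))$. Thus $y_0=0$, and (\ref{concentr})
becomes $\theta(\lambda)Y_{\lambda^+}\to0$.

By continuity, every number larger than or equal to $\Lambda^+$ is of the form
$\lambda^+$ with $\lambda\ge\Lambda$. Starting from a large $\lambda$, we can
therefore go backward until we reach $[\Lambda,\Lambda^+)$, and the length of the
step is at least halved each time. This gives $\lambda\le\Lambda^++\theta(\lambda)$,
hence $\lambda^+\le\Lambda^++2\theta(\lambda)$ and $\lambda^+Y_{\lambda^+}\to0$. As
$\lambda^+$ takes all large values, $\lambda Y_\lambda\to0$ in probability. By
Lemma~\ref{lem-regimes}, $\kappa\to\infty$. This completes the proof of
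Proposition~\ref{prop-rigid}.

\subsection{End of the proof of the two theorems}

Suppose that $S_N$ has a non-degenerate asymptotic distribution $G$. By
(\ref{condC}), so has $S_\lambda$. Proposition~\ref{prop-rigid} shows that $G$ is
continuous and that $\kappa\to2/\sqrt a$ for some $a\in[0,\infty]$. By
Lemma~\ref{lem-transfer}, (II) holds for some $\gamma$, and $G$ is of the type of
$\Law_{a,\gamma}$. The same lemma shows that (I) and (II) are sufficient. The
equivalent forms of these conditions follow from Lemma~\ref{lem-regimes} and from
the estimates $-\ln F\sim\tilde F$ and
$M(y)\sim\int_0^{1-e^{-y}}\dd t\,\Omega(t)$.

We next check that the type determines $(a,\gamma)$. The laws with $a=0$ are the
only ones having a finite lower end point at which the density does not vanish.
They are distinguished by their upper tails. For $a>0$, the shape of the support
gives the sign of $\gamma$. If $\gamma=0$, the type of $W_a$ determines $a$, as at
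the end of the proof of Lemma~\ref{lem-sloped}. If $\gamma\ne0$, the logarithm of
the distance to the end point is $\gamma W_a$ up to a shift, and this determines
both $a$ and $\gamma$.

Finally, Sect.~\ref{sect-examples} provides a weight for each $a$, for which $K$
is smooth with a positive derivative near zero. Choose $F$ so that
$K(-\ln F(x))=1-H_\gamma(x-x_0)$ near its upper end point, with $x_0$ large enough.
This defines the tail of a density on $(0,\infty)$ satisfying (II). Every pair
$(a,\gamma)$ therefore occurs.

\section{Consequences and physical illustrations}
\label{sect-appl}

\subsection{When does a single term carry the fluctuations?}

Clusel and Bertin stressed that the generalized extreme value laws do not arise
from the dominance of one term in the sum.\cite{CB08} The classification allows us
to say exactly when the first term does dominate the fluctuations.

\begin{corollary}
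Assume that conditions (I) and (II) hold, with $c_N$ and $b_N$ as in
Theorem~\ref{th-basins}.
\begin{itemize}
\item If $a=0$, then $u_1/b_N\to\Law_{0,\gamma}$ in law, and
$(S_N-u_1-c_N)/b_N\to0$ in probability.
\item If $0<a<\infty$, then $u_k/b_N$ converges in law to a positive random variable
for each fixed $k$.
\item If $a=\infty$, then $u_k/b_N\to0$ in probability for each fixed $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Given $z_1$, the variables $z_2,\ldots,z_N$ form an ordered sample from $p$
restricted to $(0,z_1)$. R\'enyi's representation\cite{Renyi} gives
\be
Y^{(k)}\equiv-\ln F(z_k)=Y_N+\sum_{j=1}^{k-1}\frac{e_j}{N-j},
\ee
where the $e_j$ are exponential variables of unit mean, independent of each other
and of $Y_N$. By Lemma~\ref{lem-regimes}, the variables $-\ln K(Y^{(k)})-\tau(N)$
converge jointly to limits $W^{(k)}$. For $0<a<\infty$, one has
$W^{(k)}=-\ln(\Gamma_a+e_1+\cdots+e_{k-1})$. For $a=\infty$, all the $W^{(k)}$
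coincide, because $N\sigma(N)\to\infty$. For $a=0$ and $k\ge2$, $W^{(k)}=0$, because
$NY^{(k)}$ has a positive limit and $M$ is slowly varying. By (\ref{ERV}),
$(z_k-c_N)/b_N\to\Phi_\gamma(W^{(k)})$ jointly. It remains to use
$u_k=z_k-z_{k+1}$.
\end{proof}

\subsection{A gas confined by a piston}

Consider $N$ independent particles on the half-line $z>0$, in a confining potential
$U(z)$, below a piston subjected to a potential $U_p(z)$. We set $k_BT=1$. At
equilibrium, the position of the piston is a sum of $N+1$ variables of the class
(\ref{joint}), with\cite{BCH08}
\be
p(z)\propto e^{-U(z)},\qquad
\int_0^{\tilde F(z)}\dd t\,\Omega(t)\propto
\tilde F_p(z)\equiv\int_z^\infty\dd z'\,e^{-U_p(z')}.
\ee
Up to normalization, $\tilde F_p$ is the tail of the position of the piston in an
empty container. Theorem~\ref{th-basins} now describes the volume fluctuations for
arbitrary finite potentials.

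A generalized extreme value law of index $a$ is obtained if and only if
$\tilde F_p$ is a regularly varying function of $\tilde F$ with index $a$, and
$F$ belongs to a classical basin. A generalized Pareto law is obtained if and only
if $\tilde F_p$ is a slowly varying function of $\tilde F$, and the tail
$\tilde F_p$ belongs to a classical basin. In the second case the limit is selected
by the piston and not by the gas. For instance, $U(z)=z$ and
$U_p(z)=(1+\mu)\ln(1+z)$, with $\mu>0$, lead to the Pareto law with $\gamma=1/\mu$.

The necessary conditions also show that a bounded perturbation can destroy the
convergence. Take $U(z)=z$ and $U_p(z)=z+\sin z$. Then
$\int_0^t\dd t'\,\Omega(t')$ is $t$ times a non-constant periodic function of
$\ln t$, which excludes $a<\infty$. For $a=\infty$, the property
$\lambda\sigma\to\infty$ would give $\lambda m\to\infty$, so that $Z$ would decay
faster than any power law. Here, however, $Z(\lambda)$ is of order $1/\lambda$.
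The volume thus has no non-degenerate asymptotic distribution.

\subsection{Joint distributions depending only on the maximum}
\label{sect-max}

When discussing the inverse mapping from sums to extreme values, Clusel and Bertin
considered positive variables with a joint density
\be \label{Jhat}
J(z_1,\ldots,z_N)=C_N\,\hat J(\max(z_1,\ldots,z_N)).
\ee
They suggested that the maximum should be asymptotically Gaussian for an arbitrary
function $\hat J$, and checked this for an exponential.\cite{CB08}

The maximum has a density proportional to $z^{N-1}\hat J(z)$. For positive
$\hat J$, this is the setting of Sect.~\ref{sect-canon}, with $y_0=-\infty$,
$h(y)=e^{-y}$ and $\omega(y)=\hat J(e^{-y})$. The suggestion cannot hold in full
generality, since $\hat J(z)=\exp(-\frac12\ln^2z)$ gives a lognormal law of fixed
type for every $N$. The next theorem shows that the outcome depends on whether
adding one variable is a small perturbation.

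\begin{theorem} \label{th-max}
Let $\hat J$ be positive on $(0,\infty)$, and such that (\ref{Jhat}) can be
normalized for large $N$.

(i) Under condition (\ref{condC}), the Gaussian law is the only possible
non-degenerate asymptotic distribution of the maximum. It is reached if and only
if $\kappa(\lambda)\to0$.

(ii) Without condition (\ref{condC}), every probability law is the asymptotic
distribution of the maximum for some $\hat J$.
\end{theorem}

\begin{proof}
(i) If a non-degenerate limit exists, $\kappa$ converges in $[0,\infty]$ by
Proposition~\ref{prop-rigid}. Since $y_0=-\infty$, Lemma~\ref{lem-regimes} shows
that its limit is $0$. Suppose now that $\kappa\to0$, so that $(m-Y_N)/\sigma$
becomes Gaussian. For fixed $s>0$, the density of $P_{N+s/\sigma}$ with respect to
$P_N$ converges in law to $e^{sW_\infty-s^2/2}$. Hence $d(N,N+s/\sigma)$ stays away
from zero, and (\ref{condC}) forces $\sigma(N)<s$ for large $N$. Thus
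$\sigma(N)\to0$, and the rescaled maximum $(e^{m-Y_N}-1)/\sigma$ tends to $W_\infty$.

(ii) Given a law $G$, choose variables $X_k$, $k\ge2$, that have densities, satisfy
$|X_k|\le k$, and converge in law to $G$. Let $j_k$ be the density of
$e^{k^2}(1+X_k/k^3)$, and set
\be
\hat J(z)=e^{-z}+\sum_{k\ge2}\alpha_kj_k(z),\qquad \alpha_2=1,\qquad
\alpha_{k+1}=\alpha_k\,e^{-(2k+1)(k-1/2)}.
\ee
The numbers $R_k=\alpha_ke^{(N-1)k^2}$ satisfy
$R_{k+1}/R_k=e^{(2k+1)(N-k-1/2)}$. Consequently
$\sum_{k\ne N}R_k=O(e^{-N})R_N$, and $\ln R_N\sim N^3/3$. The contribution of the
$k^{\rm th}$ term to $\int\dd z\,z^{N-1}\hat J(z)$ is at most $R_ke^{N/4}$, and that
of $e^{-z}$ is $(N-1)!$. On the support of $j_N$, one has
$\alpha_Nz^{N-1}=R_N[1+O(1/N)]$ uniformly. The law of the maximum therefore
approaches that of $e^{N^2}(1+X_N/N^3)$ in total variation, and its asymptotic
distribution is $G$.
\end{proof}

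\subsection{The BHP distribution lies outside the class}

The distribution of Bramwell, Holdsworth and Pinton (BHP) is well approximated by
a generalized Gumbel law.\cite{BHP,Bramwell01} One may ask whether a suitable
weight could produce it exactly. Up to an affine change of variable, it is the law
of $\sum_{\mathbf n}(e_{\mathbf n}-1)/|\mathbf n|^2$. Here the $e_{\mathbf n}$ are
independent exponential variables of unit mean, one for each pair $\pm\mathbf n$ of
non-zero vectors of $\mathbb{Z}^2$.

Since $\sum|\mathbf n|^{-2}$ diverges, this law is unbounded on both sides. The only
such laws in Theorem~\ref{th-types} are those of $W_a$ with $a>0$. Their generating
functions, $\Gamma(a-s)/\Gamma(a)$ and $e^{s^2/2}$, have at most simple poles. The
generating function of the above sum has a double pole at $s=1$, due to the two
modes with $|\mathbf n|=1$. Hence no choice of $p$ and $\Omega$ leads to the BHP
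distribution or to its mirror image.

\section{Conclusion}

We have determined all the asymptotic distributions of the sum in the class of
correlated variables introduced by Bertin and Clusel, together with their basins of
attraction. The limit theory of this class is thereby as complete as that of sums
or maxima of i.i.d.~variables. The generalized extreme value distributions fill the
interior of a two-parameter family. On one boundary a single term carries the
fluctuations and generalized Pareto laws appear. On the other each fixed term is
negligible and the limits are Gaussian or lognormal.

The proof uses only two features of the model: the auxiliary variable has a
canonical distribution, and the observable is a monotone function of it.
Proposition~\ref{prop-rigid} therefore also applies, in the low-temperature limit,
to strictly monotone functions of the energy of any system with a positive density
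of states. We have not considered speeds of convergence, nor weights acting on all
the partial sums. A classification for the latter would be of particular interest,
since such weights can produce the BHP distribution.

\section*{References}

\begin{thebibliography}{99}

\bibitem{GK}
B.~V. Gnedenko and A.~N. Kolmogorov, \textit{Limit Distributions for Sums of
Independent Random Variables} (Addison-Wesley, 1954).

\bibitem{Gnedenko}
B. Gnedenko, \textit{Ann. Math.} \textbf{44}, 423 (1943).

\bibitem{dHF}
L. de Haan and A. Ferreira, \textit{Extreme Value Theory: An Introduction}
(Springer, New York, 2006).

\bibitem{BHP}
S.~T. Bramwell, P.~C.~W. Holdsworth and J.-F. Pinton, \textit{Nature}
\textbf{396}, 552 (1998).

\bibitem{Bramwell01}
S.~T. Bramwell \textit{et al.}, \textit{Phys. Rev.} \textbf{E63}, 041106 (2001).

\bibitem{Antal01}
T. Antal, M. Droz, G. Gy\"orgyi and Z. R\'acz, \textit{Phys. Rev. Lett.}
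\textbf{87}, 240601 (2001).

\bibitem{Bertin05}
E. Bertin, \textit{Phys. Rev. Lett.} \textbf{95}, 170601 (2005).

\bibitem{BC06}
E. Bertin and M. Clusel, \textit{J. Phys.} \textbf{A39}, 7607 (2006).

\bibitem{CB08}
M. Clusel and E. Bertin, \textit{Int. J. Mod. Phys.} \textbf{B22}, 3311 (2008),
arXiv:0807.1649.

\bibitem{BCH08}
E. Bertin, M. Clusel and P.~C.~W. Holdsworth, \textit{J. Stat. Mech.} P07019
(2008), arXiv:0803.4149.

\bibitem{Kamps}
U. Kamps, \textit{J. Statist. Plann. Inference} \textbf{48}, 1 (1995).

\bibitem{Nasri}
D. Nasri-Roudsari, \textit{J. Statist. Plann. Inference} \textbf{55}, 281 (1996).

\bibitem{BKR99}
A.~A. Balkema, C. Kl\"uppelberg and S.~I. Resnick, \textit{Bernoulli} \textbf{5},
951 (1999).

\bibitem{BKR03}
A.~A. Balkema, C. Kl\"uppelberg and S.~I. Resnick, \textit{Stoch. Proc. Appl.}
\textbf{107}, 83 (2003).

\bibitem{Balkema73}
A.~A. Balkema, \textit{Monotone Transformations and Limit Laws}, Mathematical
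Centre Tracts 45 (Mathematisch Centrum, Amsterdam, 1973).

\bibitem{Records}
\textit{Limit laws and domains of attraction for sums of record values},
preprint arXiv:2612.33684 (2026).

\bibitem{Feller}
W. Feller, \textit{An Introduction to Probability Theory and its Applications},
Vol.~II, 2nd edition (Wiley, New York, 1971).

\bibitem{Prentice}
R.~L. Prentice, \textit{Biometrika} \textbf{61}, 539 (1974).

\bibitem{BdH}
A.~A. Balkema and L. de Haan, \textit{Ann. Probab.} \textbf{2}, 792 (1974).

\bibitem{Pickands}
J. Pickands, \textit{Ann. Statist.} \textbf{3}, 119 (1975).

\bibitem{Resnick}
S.~I. Resnick, \textit{Stoch. Proc. Appl.} \textbf{1}, 67 (1973).

\bibitem{Dynkin}
E.~B. Dynkin, \textit{Uspekhi Mat. Nauk} \textbf{6}(1), 68 (1951).

\bibitem{Ferguson}
T.~S. Ferguson, \textit{Ann. Math. Statist.} \textbf{33}, 986 (1962).

\bibitem{Renyi}
A. R\'enyi, \textit{Acta Math. Acad. Sci. Hungar.} \textbf{4}, 191 (1953).

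\end{thebibliography}
\end{document}
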